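# Dimension Theory of Asymptotically Transitive Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph that serves as a model of space should look the same from all of its nodes. Exact symmetry permits only integer dimensions, while the known graphs of fractal dimension are homogeneous only up to constant factors. We study the intermediate class of *asymptotically transitive* graphs, in which any two neighborhoods of radius $r$ agree up to an error $o(r)$ in the distances. For every real $D\ge 3$ we construct a regular, doubling graph of this kind with dimension $D$. The ratio of the sizes of any two of its neighborhoods of radius $r$ tends to $1$, uniformly in their centers. For $D\ge4$ the same holds for the surfaces of the neighborhoods. We also show that the range is sharp: the dimensions of doubling, asymptotically transitive graphs form exactly the set $\{1,2\}\cup[3,\infty)$.

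## 1 Introduction

Nowotny and Requardt [1] measured the dimension of a graph by the growth of its neighborhoods (the *internal scaling dimension*) and by the growth of their surfaces (the *connectivity dimension*). They showed that the first notion is stable under local insertion of bonds, and they constructed graphs of non-integer dimension. Their conical graphs realize arbitrary dimensions but have privileged nodes. Their self-similar graphs were designed to remove this defect and inherit the dimensions of particular fractals. This leads to the question of how homogeneous a graph of non-integer dimension can be.

Two answers are known. A vertex-transitive graph of polynomial growth has integer dimension, by the theorems of Gromov [2] and Trofimov [3]. On the other hand, for every real $D\geq1$ there are graphs of *uniform growth*, in which all neighborhoods of radius $r$ have between $cr^D$ and $Cr^D$ nodes. Babai [4] studied this notion, and Benjamini and Schramm [5] realized it by trees and planar triangulations. Later work adds control of the random walk [6, 7], treats self-similar graphs in general [8], and covers other growth functions [9]. These constructions compare neighborhoods of different nodes only up to a constant factor.

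We show that the factor can be made to tend to $1$, and that the neighborhoods can at the same time be made asymptotically isometric. For every real $D\ge3$ we construct a graph of dimension $D$ with both properties (Theorem 2). Its growth differs from $r^D$ by a factor that increases as slowly as we please. If one insists on uniform growth, the construction still makes all large neighborhoods of equal radius agree in size up to a prescribed factor $1+\varepsilon$. We know of no earlier graph of non-integer dimension with any of these homogeneity properties.

Both restrictions in this result are necessary (Theorem 1). A doubling, asymptotically transitive graph cannot have a non-integer dimension below $3$, and it cannot have uniform growth with a non-integer exponent.

The proof of Theorem 1 follows Gromov's method of scaling limits [2]. Benjamini, Finucane and Tessera [10] proved a related rigidity result for roughly transitive graphs of nearly linear growth. The building block of our construction is the group $\mathbb R\ltimes\mathbb R^2$, with $\mathbb R$ acting by rotations. At large scales its geometry is governed by a convex hull of rotated unit balls, as in the work of Breuillard [11]. The new step is to insert this geometry into itself at infinitely many scales without losing homogeneity at the scales in between. This has no analogue among vertex-transitive graphs of polynomial growth, whose growth exponent changes only finitely often [12].

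## 2 Definitions from Graph Theory

All graphs $\mathcal G=(N,B)$ are infinite, connected, simple and locally finite. The elements of $N$ are the nodes, those of $B$ are the bonds, and $d$ is the path metric. We start with the notions of [1].

**Definition 1 (Neighborhood).** For $x\in N$ and real $r\ge0$ let $\mathcal U_r(x)=\{y: d(x,y)\le r\}$. For an integer $n\geq 0$ its *surface* is $\partial\mathcal U_n(x)=\{y:d(x,y)=n\}$.

**Definition 2 (Dimensions).** The *lower* and *upper internal scaling dimensions* $\underline D_S$ and $\overline D_S$ are the lower and upper limits of $\ln|\mathcal U_n(x)|/\ln n$. They do not depend on $x$ [1]. If they agree, we write $D_S$. The graph has *connectivity dimension* $D_C$ if $1+\ln|\partial\mathcal U_n(x)|/\ln n\to D_C$ for every $x$.

The next two conditions are standard. The second implies the first.

**Definition 3 (Doubling, Uniform Growth).** $\mathcal G$ is *doubling* if $|\mathcal U_{2r}(x)|\le C|\mathcal U_r(x)|$ for all $x$ and all $r>0$. It has *uniform growth* $r^D$ if $cr^D\le|\mathcal U_r(x)|\le Cr^D$ for all $x$ and all $r\ge1$. Here $c,C>0$ are constants.

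We measure homogeneity by the shape of the neighborhoods and by their size.

**Definition 4 (Asymptotic Transitivity).** $\mathcal G$ is *asymptotically transitive* if for every $\varepsilon>0$ there is an $r_0$ with the following property. For all $r\ge r_0$ and all $x,y\in N$ there is a map $\Phi:\mathcal U_r(x)\to N$ with $\Phi(x)=y$ and
$$|d(\Phi u,\Phi v)-d(u,v)|\le\varepsilon r\qquad\text{for all }u,v\in\mathcal U_r(x).\tag{1}$$

**Remark.** The map $\Phi$ may depend on $r$, and the error is compared with $r$, not with $d(u,v)$. We make no claim about the stronger requirement that a single map should work at all scales.

**Definition 5 (Volume Ratio).** We put
$$\chi(\mathcal G)=\limsup_{n\to\infty}\ \sup_{x,y}\frac{|\mathcal U_n(x)|}{|\mathcal U_n(y)|},\qquad \chi_\partial(\mathcal G)=\limsup_{n\to\infty}\ \sup_{x,y}\frac{|\partial\mathcal U_n(x)|}{|\partial\mathcal U_n(y)|}.$$

Vertex-transitive graphs satisfy Definition 4 and have $\chi=\chi_\partial=1$. Uniform growth by itself gives only $\chi<\infty$.

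## 3 Dimensions of Asymptotically Transitive Graphs

### 3.1 Basic Properties

Our first lemma will let us pass from shape to size. It is the annular decay estimate of Colding and Minicozzi [13]; see also Tessera [14]. We include the proof because the dependence of the constants matters later.

**Lemma 1.** *Suppose that $|\mathcal U_{2r}(x)|\le C|\mathcal U_r(x)|$ for all $x$ and all $r\ge r_0$. There are $C',\nu>0$, depending only on $C$, such that for each $\varepsilon\in(0,1]$, all large $r$ and all $x$,*
$$|\mathcal U_{(1+\varepsilon)r}(x)|\le(1+C'\varepsilon^\nu)\,|\mathcal U_r(x)|.$$

*Proof.* Write $b(n)=|\mathcal U_n(x)|$, and let $s\ge r_0$ and $n\ge4s$ be positive integers. Choose a maximal subset $Y$ of $\partial\mathcal U_{n-2s}(x)$ with mutual distances greater than $2s$. The sets $\mathcal U_s(y)$, $y\in Y$, are disjoint and lie in $\mathcal U_n(x)\setminus\mathcal U_{n-4s}(x)$. The sets $\mathcal U_{8s}(y)$ cover $\mathcal U_{n+4s}(x)\setminus\mathcal U_n(x)$. Hence
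$$b(n+4s)-b(n)\le C^3\big(b(n)-b(n-4s)\big).$$
Put $R=\lfloor(1+\varepsilon)r\rfloor$ and $f(j)=b(R)-b(R-j)$. For $j=4s\le R/2$ we obtain $f(j)\le\frac{C^3}{C^3+1}f(2j)$. Iteration gives $f(j)\le C''(j/R)^\nu b(R)$, with constants depending only on $C$. Now take for $j$ the least multiple of $4$ with $j\ge\varepsilon r$, and use $b(R)\le Cb(r)$. ∎

A *scaling limit* of $\mathcal G$ is a pointed Gromov–Hausdorff limit of spaces $(N,d/r_i,x_i)$ with $r_i\to\infty$. If $\mathcal G$ is doubling, every such sequence has a convergent subsequence by Gromov's compactness theorem. The limit is a proper, geodesic, unbounded and doubling metric space. In particular it has finite dimension.

We use the following theorem of Gleason, Montgomery and Zippin [15] and Berestovskii [16], as stated in [17]. A proper geodesic space of finite topological dimension with a transitive isometry group is a homogeneous manifold of a Lie group. Its metric is the sub-Finsler metric of an invariant bracket-generating distribution with an invariant norm. By Mitchell's theorem [18], the Hausdorff dimension of such a space is an integer.

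**Lemma 2.** *Let $\mathcal G$ be doubling and asymptotically transitive. Two scaling limits along the same sequence $r_i$ are isometric as pointed spaces. Every scaling limit is a homogeneous sub-Finsler manifold.*

*Proof.* Let $(X,o)$ and $(X',o')$ be the limits with base points $x_i$ and $y_i$. For each fixed $R$, Definition 4 gives maps on $\mathcal U_{Rr_i}(x_i)$ that send $x_i$ to $y_i$ and distort distances by $o(r_i)$. By the Arzelà–Ascoli theorem and a diagonal argument they yield an isometric embedding $(X,o)\to(X',o')$. There is also one in the opposite direction.

Either composition maps each compact ball about the base point isometrically into itself, hence onto itself. So both embeddings are isometries. If we let $y_i$ converge to an arbitrary point of $X$, we see that the isometry group of $X$ is transitive. The theorem quoted above now applies. ∎

In low dimension these limits satisfy a universal covering bound.

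**Lemma 3.** *Let $X$ be a scaling limit as in Lemma 2, of topological dimension $q\le2$. For every $M\ge1$, each ball of radius $\rho$ in $X$ is covered by at most $(4M)^q$ balls of radius $\rho/M$.*

*Proof.* If $q=1$, then $X$ is the real line. Let $q=2$. A distribution of rank one is integrable, so the distribution of $X$ is the whole tangent bundle. The John ellipses of the norms define an invariant Riemannian metric $g$ with $d_X\le d_g\le\sqrt2\,d_X$. By homogeneity $g$ has constant curvature.

The curvature is not positive, since $X$ is unbounded. It is not negative, since the only homogeneous hyperbolic surface is the hyperbolic plane [19, Theorem 2.7.1], which is not doubling. Thus $(X,g)$ is a quotient of the Euclidean plane. There a disc of radius $\sqrt2\rho$ is covered by $(2\sqrt2M+1)^2$ discs of radius $\rho/M$. ∎

### 3.2 Restrictions on the Internal Scaling Dimension

We can now show that a graph which is at most two-dimensional at one sequence of scales cannot gain dimension at later scales.

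**Theorem 1.** *Let $\mathcal G$ be doubling and asymptotically transitive.*

(a) *Either $D_S=1$, or $D_S=2$, or $\underline D_S\ge3$.*

(b) *If $\mathcal G$ has uniform growth $r^D$, then $D$ is an integer.*

*Proof.* (a) Let $q\ge1$ be the least topological dimension of a scaling limit. We prove that $\underline D_S\ge q$, and that $\overline D_S\le q$ if $q\le2$.

*Lower bound.* Fix $0<\beta<q$. We claim that there is an $L$ with the following property: for all $r\ge L$ and all $x$, there is an $M\in[2,L]$ such that $\mathcal U_r(x)$ contains at least $M^\beta$ disjoint neighborhoods of radius $r/M$.

Otherwise, take counterexamples $(r_i,x_i)$ for $L=i$ and pass to a scaling limit $X$. The ball of radius $1/2$ about its base point has box dimension at least $q$. So for some $M\ge4$ it contains at least $M^\beta$ points with mutual distances greater than $3/M$. For large $i$, nodes approximating these points are the centers of the required neighborhoods. This contradiction proves the claim.

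The bound $|\mathcal U_r(x)|\ge(r/L)^\beta$ is trivial for $r\le L$. By the claim, if it holds for all $x$ up to some radius $R\ge L$, then it holds up to radius $2R$. Hence it holds for all $r$, and $\underline D_S\ge q$.

*Upper bound.* Let $q\le2$. Fix $\beta\in(q,q+1)$ and $M\ge2$ with $(8M)^q\le M^\beta$. Call a radius $r$ *good* if every $\mathcal U_r(x)$ is covered by at most $M^\beta$ neighborhoods of radius $r/M$, and *bad* otherwise.

We first observe that if a scaling limit along $r_i$ has dimension $q$, then $r_i$ is good for large $i$. Indeed, by Lemma 2 any choice of centers leads, along a subsequence, to an isometric limit. By Lemma 3 its unit ball is covered by $(8M)^q$ balls of radius $1/(2M)$. For large $i$ this cover lifts to a cover by neighborhoods of radius $r_i/M$.

Choose such a sequence $r_i$. Multiplying it by bounded factors only rescales the limit. So for each $T$, all radii in $[r_i,Tr_i]$ are good when $i$ is large.

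Suppose that there are arbitrarily large bad radii. Let $s_i$ be the infimum of the bad radii above $r_i$, so that $s_i/r_i\to\infty$. Choose a bad radius $s_i'\in[s_i,2s_i]$, and let $Y$ be a scaling limit along a subsequence of $s_i'$. For fixed $\rho<1/2$ the radius $\rho s_i'$ lies in $[r_i,s_i)$ for large $i$, so it is good. Hence every ball of radius $\rho<1/2$ in $Y$ is covered by at most $M^\beta$ balls of radius $\rho/M$.

The Hausdorff dimension of $Y$ is therefore at most $\beta<q+1$, and its topological dimension must be $q$. By our observation $s_i'$ is good for large $i$ in the subsequence, a contradiction. Thus all large radii are good. Iteration gives $|\mathcal U_r(x)|=O(r^\beta)$, and we let $\beta$ decrease to $q$.

(b) Along a subsequence, the counting measures divided by $r_i^D$ converge to a measure on a scaling limit. This measure gives every ball of radius $\rho$ a mass comparable to $\rho^D$. So the limit has Hausdorff dimension $D$, which is an integer by Lemma 2 and Mitchell's theorem. ∎

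**Conclusions.** A doubling, asymptotically transitive graph of non-integer dimension must have $D>3$, and its growth must deviate from $r^D$ by an unbounded factor. The next section shows that there is no further obstruction.

## 4 Construction of Graphs

The aim of this section is the following theorem.

**Theorem 2.** *Let $D\ge3$ be real.*

(a) *Let $h:[1,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There is a $(2\lfloor D\rfloor+4)$-regular, doubling, asymptotically transitive graph with $D_S=D$ and $\chi=1$. For some $c,C>0$ it satisfies*
$$c\,r^D/h(r)\le|\mathcal U_r(x)|\le Cr^D\qquad(x\in N,\ r\ge1).$$
*The maps $\Phi$ in (1) can be taken to be permutations of $N$.*

(b) *For every $\varepsilon>0$ there is a $(2\lfloor D\rfloor+4)$-regular graph of uniform growth $r^D$ with $\chi\le1+\varepsilon$.*

*If $D\ge4$, these graphs also have $D_C=D$, with $\chi_\partial=1$ in case (a) and $\chi_\partial\le1+\varepsilon$ in case (b).*

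Together with Theorem 1 and the lattices $\mathbb Z$ and $\mathbb Z^2$, this determines the possible dimensions.

**Corollary.** *A doubling, asymptotically transitive graph with $D_S=D$ exists if and only if $D\in\{1,2\}\cup[3,\infty)$.*

The main case is $3<D<4$. We stack planar lattices that are stretched in slowly rotating directions. A path can then travel in each direction inside a layer where that direction is fast, and this enlarges the neighborhoods. We repeat the stretching and rotating with longer and longer periods. At a given scale the shorter periods have averaged out and the longer ones are almost frozen. Only one rotation remains visible, and it treats all layers alike.

### 4.1 Layered Graphs

Let $Q=[-1,1]^2$, and let $A_t$, $t\in\mathbb Z$, be real $2\times2$ matrices of determinant $1$. The nodes are the pairs $u=(t,z)\in\mathbb Z\times\mathbb Z^2$. We call $t$ the *layer* of $u$, the point $p(u)=A_tz$ its *position*, and $p(u)+\frac12A_tQ$ its *tile*. The tiles of a layer form a lattice tiling of the plane by parallelograms of area $1$. A standard matching argument connects two such tilings.

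**Lemma 4.** *Between two lattice tilings of the plane by parallelograms of area $1$ there is a bijection under which corresponding tiles intersect.*

*Proof.* Each tile meets finitely many tiles of the other tiling. By comparing areas, any $k$ tiles meet at least $k$ tiles of the other tiling. Hall's marriage theorem for locally finite graphs gives an injection in each direction. The Cantor–Bernstein argument turns the two injections into a perfect matching. ∎

We join $(t,z)$ and $(t,z')$ by a *horizontal* bond if $z'-z\in Q\setminus\{0\}$. We join the layers $t$ and $t+1$ by *vertical* bonds according to a bijection from Lemma 4. The resulting *layered graph* is connected and $10$-regular. Along a horizontal bond the position changes by a vector in $A_tQ$. Along a vertical bond it changes by a vector in $\frac12(A_tQ+A_{t+1}Q)$.

For an interval $I=[a,b]$ with integer endpoints put $|I|=b-a$ and
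$$K_I=\operatorname{conv}\bigcup_{s\in I\cap\mathbb Z}A_sQ .$$
We abbreviate $K(t,n)=K_{[t-n,t+n]}$. Let $\|\cdot\|_I$ be the norm with unit ball $K_I$. Every bond within the layers of $I$ changes the position by a vector of norm at most $1$.

We define the *drift* of $I$, and the *cost* of a pair of nodes $u,v$ in layers $t,t'\in I$, by
$$\Delta_I=\sum_{s\in I\cap\mathbb Z}\ \max_{\xi\in Q}\|A_s\xi\|_I,\qquad \delta_I(u,v)=2|I|-|t-t'|+\|p(v)-p(u)\|_I .$$
Note that $\Delta_I\le|I|+1$ and $\delta_I(u,v)\geq|I|$. The drift controls the difference between costs and lengths of paths.

**Lemma 5.**

(a) *If a path of length $L$ from $u$ to $v$ visits exactly the layers of $I$, then $|I|\le L$ and $\delta_I(u,v)\le L+2\Delta_I$.*

(b) *If $I$ contains the layers of $u$ and $v$, there is a node $v'$ in the layer of $v$ with $d(u,v')\le\delta_I(u,v)$ and $\|p(v)-p(v')\|_I\le2\Delta_I+2$.*

*Proof.* (a) The path crosses each gap between consecutive layers of $I$. It does so at least twice unless the gap lies between $t$ and $t'$. Mark one crossing of each gap between $t$ and $t'$, and two crossings of each other gap.

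There are $n=2|I|-|t-t'|$ marked bonds, and their total displacement has norm at most $2\Delta_I$. The remaining bonds contribute at most $L-n$. Hence $\|p(v)-p(u)\|_I\le L-n+2\Delta_I$.

(b) Since $K_I$ is a polygon, we can write
$$p(v)-p(u)=c_1A_{s_1}\xi_1+c_2A_{s_2}\xi_2 ,$$
where $s_i\in I\cap\mathbb Z$, the $\xi_i$ are vertices of $Q$, $c_i\ge0$ and $c_1+c_2=\|p(v)-p(u)\|_I$. Go from layer $t$ to layer $t'$ through all layers of $I$, using $n$ vertical bonds and crossing each gap at most twice. At the first visit to layer $s_i$ insert $\lfloor c_i\rfloor$ horizontal steps $\xi_i$. The vertical bonds cause an error of norm at most $2\Delta_I$, and the rounding causes an error of at most $2$. ∎

### 4.2 Twisted Graphs

In this subsection $c$ and $C$ denote positive absolute constants. For numbers, or for symmetric convex sets, $X\asymp Y$ means $cY\le X\le CY$, or $cY\subseteq X\subseteq CY$. The meaning of "large" and of $o(r)$ may depend on the parameters of the construction, but never on a node or a layer.

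#### 4.2.1 Construction of the Matrices

Fix $0<\alpha<1$ and integers $m_1\le m_2\le\cdots$. Put $\lambda_0=1$ and
$$\lambda_k=m_1\cdots m_k,\qquad\gamma_k=4m_k^{\alpha-1},\qquad\rho_k=\sqrt2\,\lambda_k^{\alpha/2}.$$
We take $m_1$ so large that $m_1\ge10$, $m_1^\alpha\ge3$ and $\gamma_1\le\frac12$. After Lemma 7 we add one more such condition.

Let $R_k(t)$ be the rotation by the angle $2\pi t/\lambda_k$, and let $E_k=\operatorname{diag}(\sigma_k,\sigma_k^{-1})$ with $\sigma_k\ge1$ to be chosen. For real $t$ define
$$P_0(t)=1,\qquad P_k(t)=R_k(t)E_kP_{k-1}(t),\qquad Z_k=\operatorname{conv}\bigcup_{s\in\mathbb Z}P_k(s)Q .$$
Then $P_k$ has period $\lambda_k$, and
$$P_k(t+\lambda_{k-1})=R_k(\lambda_{k-1})P_k(t),\tag{2}$$
where $R_k(\lambda_{k-1})$ is the rotation by $2\pi/m_k$.

Let $\mathbb D$ be the closed unit disc. We choose the $\sigma_k$ inductively so that $Z_k$ has circumradius exactly $\rho_k$ and
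$$\tfrac12\rho_k\mathbb D\subseteq Z_k\subseteq\rho_k\mathbb D,\qquad m_k^{\alpha/2}\le\sigma_k\le2m_k^{\alpha/2}.\tag{3}$$
The conditions on $Z_0=Q$ hold. The circumradius of $Z_k$ equals that of $E_kZ_{k-1}$. It is continuous in $\sigma_k$ and lies between $\frac12\sigma_k\rho_{k-1}$ and $\sigma_k\rho_{k-1}$. So it equals $\rho_k$ for some $\sigma_k$ in the stated range.

By (2), $Z_k$ then contains a regular $m_k$-gon of circumradius $\rho_k$, and hence the disc of radius $\rho_k\cos(\pi/m_k)$. This proves (3). Since $\cos^2(\pi/10)>0.9$, it also gives
$$\rho_k^2\ge0.9\,\sigma_k^2\rho_{k-1}^2\qquad(k\ge2).\tag{4}$$

Next we pass to infinitely many factors. For $n\ge k$ write $P_n=W_{n,k}P_k$, so that $W_{n,k}=R_nE_n\cdots R_{k+1}E_{k+1}$. Let $J$ be the rotation by $\pi/2$, and put $Y_j=E_jW_{j-1,k}$. Differentiation in $t$ gives
$$W_{n,k}^{-1}\dot W_{n,k}=\sum_{j=k+1}^n\frac{2\pi}{\lambda_j}\,Y_j^{-1}JY_j .$$
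In operator norm $\|Y_j^{-1}\|=\|Y_j\|\le\sigma_{k+1}\cdots\sigma_j$, and $\sigma_i^2/m_i\le\gamma_i$. The $j$-th term therefore has norm at most $2\pi\gamma_{k+1}\cdots\gamma_j/\lambda_k$. So the sums converge uniformly as $n\to\infty$, and they have norm at most $4\pi\gamma_{k+1}/\lambda_k$.

The matrices $P_n(0)^{-1}W_{n,k}(t)$ all equal $P_k(0)^{-1}$ at $t=0$. By Gronwall's inequality they converge to matrices $F_k(t)$ of determinant $1$ with
$$\|F_k(t)^{-1}F_k(s)-1\|\le\exp\big(4\pi\gamma_{k+1}|s-t|/\lambda_k\big)-1 .\tag{5}$$
We put $A_t=F_0(t)$. Then
$$A_t=F_k(t)P_k(t)\qquad\text{for every }k\geq 0.\tag{6}$$
The layered graph of these matrices is the *twisted graph* $\mathcal G$.

#### 4.2.2 Shape of the Convex Hulls

For $k\ge1$ and a compact real interval $I$ we introduce the model hull
$$H_k(I)=\operatorname{conv}\bigcup_{s\in I}R_k(s)E_kZ_{k-1}.$$
It has the exact symmetry
$$H_k(I+\tau)=R_k(\tau)H_k(I),\tag{7}$$
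which will be the source of homogeneity. We first determine its size.

**Lemma 6.** *Let $I$ have length $\ell$ and midpoint $s_0$, and put $\beta=\beta_k(\ell)=m_k^{-\alpha}+\min(1,\ell/\lambda_k)$. Then*
$$H_k(I)\asymp\rho_k\,R_k(s_0)\big([-1,1]\times[-\beta,\beta]\big).$$

*Proof.* By (7) we may assume $s_0=0$. By (3), $E_kZ_{k-1}\asymp\rho_k\big([-1,1]\times[-m_k^{-\alpha},m_k^{-\alpha}]\big)$. This set is rotated through the angles $|\theta|\le\pi\ell/\lambda_k$, which gives the upper inclusion.

For the lower inclusion take $\theta=\min(\pi\ell/\lambda_k,\pi/2)$. The hull contains the four points $c\rho_k(\pm\cos\theta,\pm\sin\theta)$, and hence the points $(0,\pm c\rho_k\sin\theta)$. Here $\sin\theta\ge\min(1,\ell/\lambda_k)$. The hull also contains $E_kZ_{k-1}$, and the claim follows by convexity. ∎

The following lemma is the main estimate. It says that on suitable intervals the true hull is a linear image of the model hull, up to a factor close to $1$.

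**Lemma 7.** *There is an absolute constant $C_*\geq 2\pi$ with the following property. Let $k\ge1$, $M\ge1$ and $\eta=C_*M\gamma_k\le\frac12$. Let $I$ have integer endpoints and length $\ell\ge\lambda_{k-1}$. Suppose that all points of $I$ lie within distance $M\min(\ell,\lambda_k)$ of an integer $t$. Then*
$$(1-\eta)F_k(t)H_k(I)\subseteq K_I\subseteq(1+\eta)F_k(t)H_k(I).$$

*Proof.* Put $\beta=\beta_k(\ell)$ and $K'=\operatorname{conv}\bigcup_{s\in I\cap\mathbb Z}P_k(s)Q$. Then $K'\subseteq H_k(I)$.

Conversely, $H_k(I)$ is the convex hull of the points $R_k(s)E_kP_{k-1}(s')\xi$ with $s\in I$, $s'\in\mathbb Z$ and $\xi\in Q$. Since $P_{k-1}$ has period $\lambda_{k-1}\le\ell$, we may choose $s'\in I$ with $|s-s'|\le\lambda_{k-1}$. Such a point lies within $2\pi\rho_k/m_k$ of $P_k(s')\xi\in K'$. Hence the Hausdorff distance between $K'$ and $H_k(I)$ is at most
$$2\pi\rho_k/m_k\le C\gamma_k\beta\rho_k .$$

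By (6), $F_k(t)^{-1}K_I$ is the convex hull of the sets $F_k(t)^{-1}F_k(s)P_k(s)Q$. For $s\in I$ the exponent in (5) is at most $4\pi M\gamma_k\min(1,\ell/\lambda_k)$, which is at most $1$. So this hull is within Hausdorff distance $CM\gamma_k\beta\rho_k$ of $K'$.

By Lemma 6, $H_k(I)$ contains the disc $c\beta\rho_k\mathbb D$. The support functions of $F_k(t)^{-1}K_I$ and $H_k(I)$ therefore have a ratio within $CM\gamma_k$ of $1$. ∎

From now on we also assume $4C_*\gamma_1\le1$. Then Lemma 7 applies with $M\le2$ for every $k$. We need three consequences.

**Lemma 8.** *Let $t$ and $n\ge1$ be integers.*

(a) *$K(t,2n)\subseteq CK(t,n)$ and $K(t,1)\subseteq CA_tQ$.*

(b) *If $\lambda_{k-1}\le n<\lambda_k$, then $\operatorname{area}K(t,n)\asymp\lambda_{k-1}^\alpha+n\lambda_k^{\alpha-1}$.*

(c) *The quantity $\Delta(r)=\sup_{|I|\le r}\Delta_I$ is $o(r)$.*

*Proof.* (a), (b) Choose $k$ with $\lambda_{k-1}\le n<\lambda_k$. Apply Lemma 7 with $M=2$, and then Lemma 6, to the intervals $[t-n,t+n]$ and $[t-2n,t+2n]$. The first inclusion follows from $\beta_k(4n)\le2\beta_k(2n)$. The area of $K(t,n)$ is comparable to $\rho_k^2\beta_k(2n)$, which gives (b). The second inclusion in (a) follows from (5) with $k=0$.

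(c) Let $a_k$ be the mean of $\|P_k(s)\|_2^2$ over the integers of one period, where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. We have $\|P_k(s)\|_2=\|E_kP_{k-1}(s)\|_2$. The mean of $R^{\mathsf T}E_k^2R$ over the rotations $R$ by multiples of $2\pi/m_{k-1}$ is $\frac12(\sigma_k^2+\sigma_k^{-2})$ times the identity. So (2) and $\sigma_k^2\geq3$ give, for $k\ge2$,
$$a_k=\tfrac12(\sigma_k^2+\sigma_k^{-2})\,a_{k-1}\le0.6\,\sigma_k^2a_{k-1}.$$
By (4), $a_k/\rho_k^2\le\frac23\,a_{k-1}/\rho_{k-1}^2$. Hence $a_k/\rho_k^2\to0$.

Now let $\lambda_{k-1}\le|I|<\lambda_k$ and $s\in I\cap\mathbb Z$. By (3),
$$P_{k-1}(s)Q\subseteq C\,\frac{\|P_{k-1}(s)\|_2}{\rho_{k-1}}\,Z_{k-1}.$$
By Lemma 7 with $t=s$ and $M=1$, we have $F_k(s)R_k(s)E_kZ_{k-1}\subseteq2K_I$. Together with (6) this yields
$$\max_{\xi\in Q}\|A_s\xi\|_I\le C\,\|P_{k-1}(s)\|_2/\rho_{k-1}.$$
The integers in $I$ are covered by at most $2|I|/\lambda_{k-1}$ periods of $P_{k-1}$. The Cauchy–Schwarz inequality therefore gives $\Delta_I\le C|I|\sqrt{a_{k-1}}/\rho_{k-1}$. This is $o(|I|)$ as $|I|\to\infty$. For short intervals we use $\Delta_I\le|I|+1$. ∎

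#### 4.2.3 Dimension of Twisted Graphs

Because the drift is small, the error left in Lemma 5(b) can be corrected at successively smaller scales.

**Lemma 9.** *Let $n$ be large. If $u,v$ lie in the same layer $t$ and $p(v)-p(u)\in nK(t,n)$, then $d(u,v)\le21n$.*

*Proof.* By Lemma 8(a) and (c) there is an $n_*\ge2$ such that
$$(2\Delta(2n)+2)\,K(t,n)\subseteq\tfrac n2K(t,\tfrac n2)$$
for all $t$ and all even $n\ge n_*$.

Suppose first that $n\ge n_*$ is a power of $2$. Lemma 5(b) with $I=[t-n,t+n]$ leads from $u$, in at most $5n$ steps, to a node of layer $t$ that satisfies the hypothesis with $n/2$ in place of $n$. We repeat this until the parameter is below $n_*$, using at most $10n$ steps in total.

By Lemma 8(a) the remaining difference of positions lies in $C'A_tQ$, where $C'$ depends only on $n_*$. It is removed by at most $C'$ horizontal steps. For general $n$ we round up to a power of $2$ and obtain $d(u,v)\le20n+C'$. ∎

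We can now count the nodes in a neighborhood.

**Lemma 10.** *For large $n$ and every node $x$ in a layer $t$,*
$$|\mathcal U_n(x)|\asymp n^3\operatorname{area}K(t,n).$$

*Proof.* Put $K=K(t,n)$. The nodes of $\mathcal U_n(x)$ lie in $2n+1$ layers, and their tiles lie in $p(x)+(n+1)K$. This gives the upper bound.

In each of these layers at least $n^2\operatorname{area}K$ tiles meet $p(x)+nK$. From any of the corresponding nodes, at most $n$ vertical bonds lead to a node of layer $t$ with position in $p(x)+(2n+1)K$. By Lemma 9, applied with $3n$, that node is within $63n$ of $x$. Thus $|\mathcal U_{64n}(x)|\ge n^3\operatorname{area}K$. The lower bound follows from Lemma 8(a). ∎

By Lemmas 8(a) and 10,
$$|\mathcal U_{2r}(x)|\le C|\mathcal U_r(x)|\qquad\text{for large }r,\tag{8}$$
with an absolute constant $C$. Since the degree is bounded, $\mathcal G$ is doubling. Lemma 8(b) gives, for large $n$,
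$$c\,n^{3+\alpha}/m_k\le|\mathcal U_n(x)|\le C\,n^{3+\alpha}\qquad\text{if }\lambda_{k-1}\le n<\lambda_k .\tag{9}$$

#### 4.2.4 Homogeneity of Twisted Graphs

We first complete the comparison between cost and distance.

**Lemma 11.** *If $\delta_I(u,v)\le r$, then $d(u,v)\le\delta_I(u,v)+o(r)$, uniformly in $I$, $u$ and $v$.*

*Proof.* We have $|I|\le r$. Let $t'$ be the layer of $v$. The node $v'$ of Lemma 5(b) satisfies
$$p(v)-p(v')\in(2\Delta(r)+2)\,K(t',\lceil r\rceil).$$
Fix $\varepsilon>0$ and put $n=\lceil\varepsilon r\rceil$. By Lemma 8(a), $K(t',\lceil r\rceil)$ lies in a multiple of $K(t',n)$, with a factor depending only on $\varepsilon$. By Lemma 8(c) we get $p(v)-p(v')\in nK(t',n)$ for large $r$. Lemma 9 now gives $d(v',v)\le21n$, and $\varepsilon$ was arbitrary. ∎

The symmetry (7) can now be transferred to the graph.

**Lemma 12.** *Let $0<\varepsilon\le\frac18$, and suppose that $21C_*\gamma_k\le\varepsilon^2$ for all large $k$. Then for all large $r$ and all nodes $x,y$ there is a permutation $\Phi$ of $N$ with $\Phi(x)=y$ and*
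$$|d(\Phi u,\Phi v)-d(u,v)|\le8\varepsilon r\qquad\text{for all }u,v\in\mathcal U_r(x).$$

*Proof.* Let $x$ and $y$ lie in the layers $t_0$ and $t_0+\tau$. Put $n=\lceil\varepsilon r\rceil$, choose $k$ with $\lambda_{k-1}\le n<\lambda_k$, and define
$$\Gamma=F_k(t_0+\tau)\,R_k(\tau)\,F_k(t_0)^{-1}.$$
This matrix has determinant $1$.

*Comparison of the hulls.* Let $I\subseteq[t_0-7r,t_0+7r]$ have integer endpoints and length at least $n$. Lemma 7 applies with $M=7/\varepsilon$ and $\eta\le\varepsilon/3$, both to $(I,t_0)$ and to $(I+\tau,t_0+\tau)$. With (7) we obtain
$$\Gamma K_I\subseteq(1+\eta)F_k(t_0+\tau)H_k(I+\tau)\subseteq\frac{1+\eta}{1-\eta}K_{I+\tau}\subseteq(1+\varepsilon)K_{I+\tau}.\tag{10}$$

*Definition of $\Phi$.* Apply the affine map $w\mapsto p(y)+\Gamma(w-p(x))$ to the tiles of layer $t$. By Lemma 4, match their images with the tiles of layer $t+\tau$. Doing this for every $t$ defines a permutation $\Phi$. For $u$ in layer $t$, the error
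$$e(u)=p(\Phi u)-p(y)-\Gamma\big(p(u)-p(x)\big)$$
lies in $\frac12(\Gamma A_tQ+A_{t+\tau}Q)$.

If $\Phi(x)\ne y$, we exchange the images of $x$ and $x'=\Phi^{-1}(y)$. The new errors of these two nodes are $0$ and $e(x)+e(x')$. We thus have $\Phi(x)=y$ and
$$e(u)\in\Gamma A_tQ+A_{t+\tau}Q\qquad\text{for all }t\text{ and all }u\text{ in layer }t.\tag{11}$$

*Upper bound on distances.* Let $u,v\in\mathcal U_{2r}(x)$. A shortest path between them has length at most $4r$ and stays within $6r$ layers of $t_0$. Take its interval of layers and extend it by $n$ at one end. The resulting interval $I$ satisfies (10). Enlarging an interval can only decrease the norm, so Lemma 5(a) gives
$$\delta_I(u,v)\le d(u,v)+2\Delta(4r)+2n .$$
By (10) and (11), the errors $e(u)$ and $e(v)$ have $\|\cdot\|_{I+\tau}$-norm at most $3$. Using (10) again, we get for large $r$
$$\delta_{I+\tau}(\Phi u,\Phi v)\le(1+\varepsilon)\,\delta_I(u,v)+6\le d(u,v)+7\varepsilon r .$$
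The right side is at most $5r$. Lemma 11 therefore yields, for large $r$,
$$d(\Phi u,\Phi v)\le d(u,v)+8\varepsilon r.\tag{12}$$

*Lower bound on distances.* The definition of $\Gamma$ and condition (11) keep their form when $(x,y,\tau,\Gamma,\Phi)$ is replaced by $(y,x,-\tau,\Gamma^{-1},\Phi^{-1})$. So (12) also holds for $\Phi^{-1}$ on $\mathcal U_{2r}(y)$. By (12), this set contains $\Phi(\mathcal U_r(x))$, and the reverse inequality follows. ∎

In particular $\Phi$ maps $\mathcal U_r(x)$ injectively into $\mathcal U_{(1+8\varepsilon)r}(y)$. By Lemma 1 and (8), under the hypothesis of Lemma 12,
$$\chi(\mathcal G)\le1+C'(8\varepsilon)^\nu\tag{13}$$
with absolute constants $C',\nu>0$.

#### 4.2.5 Higher Dimensions and the Connectivity Dimension

It remains to choose the parameters and to raise the dimension by integers.

*Proof of Theorem 2.* If $D$ is an integer, take the Cartesian product of a single layer with $\mathbb Z^{D-2}$. This is a $(2D+4)$-regular Cayley graph of $\mathbb Z^D$, and it has all the stated properties.

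Let $D=3+\alpha$ with $0<\alpha<1$. For (a) we may assume $h(r)\le1+\ln r$, by passing to the minimum of the two functions. Take $m$ large and define recursively
$$m_k=m\,\lfloor h(\lambda_{k-1})\rfloor .$$
Then $m_k\to\infty$ and $\gamma_k\to0$, so Lemma 12 applies for every $\varepsilon\le\frac18$. Hence $\mathcal G$ is asymptotically transitive by permutations, and (13) gives $\chi=1$. For $n\ge\lambda_{k-1}$ we have $m_k\le m\,h(n)$. So (9) gives the growth bounds, after adjusting the constants for bounded radii. These bounds imply $D_S=D$.

For (b), choose $\varepsilon'\le\frac18$ with $C'(8\varepsilon')^\nu\le\varepsilon$. Take $m_k=m$ for all $k$, with $m$ so large that $21C_*\gamma_1\le\varepsilon'^2$. Then (9) gives uniform growth $r^D$, and (13) gives $\chi\le1+\varepsilon$.

Finally we pass from a graph $\mathcal G$ already constructed to the Cartesian product $\mathcal G'=\mathcal G\times\mathbb Z$. This raises the degree by $2$, and distances in $\mathcal G'$ are sums of distances in the two factors. The product of a map $\Phi$ with a translation has the same error as $\Phi$, so asymptotic transitivity by permutations is preserved.

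Since $\mathcal G$ is doubling, $|\mathcal U'_r(x,i)|$ is comparable to $r\,|\mathcal U_r(x)|$ for $r\ge1$. So $\mathcal G'$ is doubling and satisfies the growth bounds with the exponent raised by $1$. For the surfaces we have the exact formula
$$|\partial\mathcal U'_n(x,i)|=|\partial\mathcal U_n(x)|+2\sum_{j<n}|\partial\mathcal U_j(x)|=|\mathcal U_n(x)|+|\mathcal U_{n-1}(x)|.$$
It shows that $\mathcal G'$ has connectivity dimension $D_S(\mathcal G)+1$ and that $\chi_\partial(\mathcal G')\le\chi(\mathcal G)$.

Summing over the surfaces gives $\chi(\mathcal G')\le\chi_\partial(\mathcal G')$, because the surfaces of bounded radius contribute a uniformly bounded number of nodes. Taking the product $\lfloor D\rfloor-3$ times completes the proof. ∎

**Remark.** Three questions are not settled here.

1. We have not determined the connectivity dimension of the twisted graphs with $3<D<4$.
2. Theorem 1 concerns the shape of neighborhoods. It does not exclude graphs with $\chi=1$ and a non-integer dimension below $3$ that fail to be asymptotically transitive.
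3. We do not know whether $\chi=1$ is compatible with uniform growth $r^D$ for a non-integer $D$. For $D>3$, Theorem 2 comes arbitrarily close to this from either side.
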